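# The k-Frobenius problem is NP-complete for three coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** The k-th Frobenius number of a set of coins is the largest amount that can be paid in fewer than k ways. Aliev, De Loera and Louveaux asked for the complexity of computing it when the number of coins is fixed and k is part of the input. We show that the decision problem is NP-complete already for three coins. It follows that minimising the number of lattice points in a translate of a triangle is NP-hard. We also prove complementary positive results. In every fixed dimension, lattice-point minimisation with a fixed number of parameters has a fully polynomial-time approximation scheme. For a fixed number of coins, the k-th Frobenius number is computable in time polynomial in k and the bit length of the coins.

## 1. Introduction

Let $a=(a_1,\dots,a_n)$, $n\ge2$, be positive integers with greatest common divisor 1. Put
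$$d_a(t)=\#\{x\in\mathbb Z_{\ge0}^n: a\cdot x=t\},$$
and for $k\ge1$ put
$$F_k(a)=\max\{t\in\mathbb Z:d_a(t)<k\},\qquad m_k(a)=\min\{t\in\mathbb Z:d_a(t)\ge k\}.$$
Thus $F_1$ is the classical Frobenius number. All inputs are written in binary.

### Previous results

For unbounded $n$, computing $F_1$ is NP-hard [15], and the decision version is $\Sigma_2^P$-complete [13, 16]. For fixed $n$, polynomial-time algorithms were known in these cases:

- $k=1$ (Kannan [8]);
- $k$ fixed (Aliev, De Loera and Louveaux [1]);
- $n=2$, where $F_k=ka_1a_2-a_1-a_2$ (Beck and Robins [5]);
- $k$ sufficiently large in terms of $a$ (Woods [18]).

Aliev, De Loera and Louveaux [1, §1] asked what happens when $n$ is fixed and $k$ is part of the input, and suspected NP-hardness. The problem was posed again by Nguyen and Pak [14, §1.2] and by Woods [18, §3]. To my knowledge it has been open for every $n\ge3$.

The closest hardness results concern more complicated polytopes. Eisenbrand and Hähnle [7] proved that minimising the number of lattice points in a translated polygon is NP-hard when the number of edges is unbounded. They also gave a polynomial-time approximation scheme for that planar problem. Nguyen and Pak [14] proved hardness for translates of polytopes in $\mathbb R^6$ with at most 64 vertices. For polytopes $P\subset\mathbb R^6$ with at most 60 vertices, they proved that finding the largest integer $t$ with $|tP\cap\mathbb Z^6|<k$ is NP-hard.

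### New results

**Theorem 1.** For every fixed $n\ge3$, deciding whether $F_k(a)\ge T$, given $a,k,T$, is NP-complete. So is deciding whether $m_k(a)\le T$. For $n=3$ this holds even for pairwise coprime coins.

Together with the formula for $n=2$, this answers the question for every $n$. It also brings the hardness results of [7, 14] down to triangles.

**Theorem 2.** Given a rational triangle $\Delta\subset\mathbb R^2$ and an integer $k$, the following are NP-hard:

1. deciding whether some translate of $\Delta$ contains fewer than $k$ (respectively, at least $k$) integer points;
2. the same two problems for the translates $\Delta+(s,0)$, $0\le s\le1$;
3. finding the largest integer $t\ge0$ with $|t\Delta\cap\mathbb Z^2|<k$.

For a polytope $\mathcal P\subset\mathbb R^p\times\mathbb R^n$, write $P_u=\{x:(u,x)\in\mathcal P\}$ and $D(u)=|P_u\cap\mathbb Z^n|$.

**Theorem 3.** Fix $n$ and $p$. Suppose we are given a rational polytope $\mathcal P$, a nonempty rational polytope $\Omega\subset\mathbb R^p$, and a rational $\varepsilon\in(0,1]$. In time polynomial in the input size and $1/\varepsilon$, one can find $u',u''\in\Omega$ with
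$$D(u')\le(1+\varepsilon)\min_\Omega D,\qquad D(u'')\ge(1-\varepsilon)\max_\Omega D.$$

This covers translates of polytopes with any number of facets. It extends the planar scheme of [7] to every fixed dimension and makes it fully polynomial.

**Theorem 4.** For fixed $n$, both $F_k(a)$ and $m_k(a)$ can be computed in time polynomial in $k$ and the bit length of $a$.

This strengthens the result of [1], where $k$ is a constant. By Theorem 1, the dependence on $k$ cannot be made polynomial in $\log k$ for $n\ge 3$ unless P = NP.

### Method and credit

We use the same lattice formulation as Manjunath and Smith [12]. They replace the coins by the lattice $L=a^\perp\cap\mathbb Z^n$ and study the *generalised lattice module* $M_L^{(k)}$. Its monomials are the points of $\mathbb Z^n$ that dominate at least $k$ points of $L$ coordinatewise. Then $m_k$ is the least weighted degree of this module and $F_k$ is its largest missing degree. This builds on [4, 17], and a related covering-radius description appears in [2, 8]. The paper [12] does not consider computational complexity.

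For hardness, we design the lattice first and read the coins off it. The number of dominated lattice points is a linear function plus two sawtooth sums. We make one sum constant and make the other approximate a word metric on a cyclic group. The module property confines the problem to a window of degrees on which this description is valid.

The algorithms loosely resemble the Neighbourhood Theorem of [12]. It says that, up to lattice translation, the generators of $M_L^{(k)}$ come from one finite neighbourhood of the origin. That neighbourhood can be exponentially large. We use polynomially many small, subsampled neighbourhoods, and combine these with the thin/fat dichotomy of [7, 8, 11].

We use the following published results.

- Subset Sum is NP-complete [9].
- Integer points in rational polytopes of fixed dimension can be counted in polynomial time [3].
- Mixed-integer linear programs with a fixed number of integer variables can be solved in polynomial time [11].
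- For a rational lattice of rank $n$, one can compute in polynomial time a basis whose Euclidean lengths have product at most $2^{n(n-1)/4}$ times the determinant [10].
- Schur's bound gives $F_1(a)<(\max a_i)^2$ [6].

## 2. Counting dominated lattice points

Let the columns of $E$ be a basis of $L$. For $b\in\mathbb R^n$ put $\Delta(b)=\{y\in\mathbb R^{n-1}:Ey\le b\}$. This is a simplex when $a\cdot b>0$.

For $u\in\mathbb Z^n$, the map $\ell\mapsto u-\ell$ is a bijection from the points of $L$ dominated by $u$ to the representations of $a\cdot u$. Hence
$$|\Delta(b)\cap\mathbb Z^{n-1}|=\#\{\ell\in L:\ell\le b\}=d_a(a\cdot\lfloor b\rfloor).\tag{1}$$
Increasing a coordinate of $u$ preserves domination, which is why $M_L^{(k)}$ is a module. Thus
$$d_a(t+a_i)\ge d_a(t)\quad\text{for all }t\text{ and }i.\tag{2}$$

## 3. A sawtooth sum that measures word length

For real $x$, let $\{x\}$ be its fractional part and $\|x\|$ its distance to $\mathbb Z$.

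Fix integers $r\ge2$ and $A\ge6$. Define polynomials by $Q_0=0$, $Q_1=1$ and $Q_{l+1}=XQ_l-Q_{l-1}$. Put
$$q_l=Q_l(A),\qquad p=q_r,\qquad q=q_{r+1},\qquad \rho_l=q_l/q .$$
The $q_l$ are strictly increasing, $\gcd(p,q)=1$, and both $p$ and $q-p$ are at least 5.

Let $C$ be the $r\times r$ tridiagonal matrix with $A$ on the diagonal and $-1$ next to it. For $\rho=(\rho_1,\dots,\rho_r)^T$ we have $C\rho=(0,\dots,0,1)^T$. Also
$$(A-2)\|\tau\|_*\le\|C\tau\|_*\le(A+2)\|\tau\|_*\qquad(\tau\in\mathbb R^r,\ *\in\{1,\infty\}).\tag{3}$$
Define the *word length* of $x\in\mathbb Z/q$ by
$$\lambda(x)=\min\Big\{\|e\|_1: e\in\mathbb Z^r,\ \sum_l e_lq_l\equiv x \pmod q\Big\}.$$

**Lemma 5.**

(a) Let $e\in\mathbb Z^r$, $\tau=C^{-1}e$ and $j=\sum_l e_lq_{r+1-l}$. Then $q\tau_r=\sum_l e_lq_l$, and $\tau_l\equiv j\rho_l\pmod 1$ for all $l$.

(b) For $j\in\mathbb Z$ and $S=\sum_{l=1}^r\|j\rho_l\|$, we have $(A-2)S\le\lambda(jp)\le(A+2)S$.

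*Proof.* (a) We have $\tau_r=(C\rho)^T\tau=\rho^Te$. Reversing the order of the coordinates gives $\tau_1=j/q$. The congruences follow by induction from $\tau_{l+1}=A\tau_l-\tau_{l-1}-e_l$, where $\tau_0=0$.

(b) Choose $\tau_l\equiv j\rho_l \pmod 1$ with $|\tau_l|=\|j\rho_l\|$. By the recurrence, $e=C\tau$ is integral, and $\sum e_lq_l=q\tau_r\equiv jp\pmod q$. So (3) gives the upper bound.

Conversely, suppose $\sum e_lq_l\equiv jp \pmod q$, and let $\tau,j'$ be given by (a). Then $j'p\equiv q\tau_r\equiv jp$, so $j'\equiv j\pmod q$. Therefore $S\le\|\tau\|_1\le\|e\|_1/(A-2)$. ∎

For integers $x$ let
$$\psi(x)=\Big\{\frac xq\Big\}-\frac{q-1}{2q}.$$
This function has mean zero over a period and satisfies $\psi(-1-x)=-\psi(x)$.

Expanding sawtooth sums along a continued fraction goes back to Hardy–Littlewood and Ostrowski. The version below is suggested by Riemann–Roch on the Hirzebruch–Jung resolution, whose intersection matrix is $-C$. We prove it directly.

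**Lemma 6.** For $j\in\mathbb Z$ write $\theta_l=\{j\rho_l\}$ for $0\le l\le r+1$, and put
$$\Phi(j)=\sum_{l=1}^r\theta_l(1-\theta_{l+1})-\frac A2\sum_{l=1}^r\theta_l(1-\theta_l).$$
Then $\Phi(j+1)-\Phi(j)=\psi((j+1)p)$.

*Proof.* Note that $\theta_0=\theta_{r+1}=0$. With $\theta=(\theta_1,\dots,\theta_r)^T$,
$$\Phi(j)=\tfrac12\theta^TC\theta-\tfrac{A-2}2\sum_l\theta_l.$$
The vector belonging to $j+1$ is $\theta'=\theta+\rho-\chi$, where $\chi_l=1$ if $1-\theta_l\le\rho_l$ and $\chi_l=0$ otherwise. Expanding, and using $C\rho=(0,\dots,0,1)^T$, we get
$$\Phi(j+1)-\Phi(j)=\theta'_r+c_0+\Big[\tfrac12\chi^TC\chi+\tfrac{A-2}2\sum_l\chi_l-\chi^TC\theta\Big],$$
where $c_0$ does not depend on $j$.

We show that the bracket vanishes. It is a sum over the maximal intervals $J=\{\alpha,\dots,\beta\}\subseteq\{1,\dots,r\}$ on which $\chi=1$. For a sequence $y_0,\dots,y_{r+1}$ put
$$\Lambda(y)=\sum_{l\in J}(Ay_l-y_{l-1}-y_{l+1})=(A-2)\sum_{l\in J}y_l+y_\alpha+y_\beta-y_{\alpha-1}-y_{\beta+1}.$$
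The contribution of $J$ is $(A-2)|J|+1-\Lambda(\theta)=1+\Lambda(\eta)$, where $\eta_l=1-\theta_l$. Now:

- $\Lambda(\eta)$ is an integer, by the recurrence for the $q_l$.
- $\Lambda(\eta)>-2$, because $0<\eta_l\le1$.
- $\Lambda(\eta)<\Lambda(\rho)=0$. Indeed, $\eta_l\le\rho_l$ on $J$, while $\eta_{\alpha-1}>\rho_{\alpha-1}$ and $\eta_{\beta+1}\ge\rho_{\beta+1}$. The last two inequalities also hold when $\alpha=1$ or $\beta=r$.

So $\Lambda(\eta)=-1$ and the bracket is zero. Finally, $\theta_r'=\{(j+1)p/q\}$, and summing over a period of $\Phi$ gives $c_0=-(q-1)/(2q)$. ∎

**Proposition 7.** Let $M,N$ be positive integers such that $A\ge1000M^2$ and $\|N\rho_l-\frac12\|\le3M/A$ for $1\le l\le r$. Put
$$f(x)=\sum_{i=1}^N\psi(ip-x).$$
Then for every integer $x$,
$$\Big|2f(x)+\frac{Ar}4-\lambda(x)\Big|\le3r+\frac{\lambda(x)}{100M}.$$

*Proof.* Choose $j$ with $jp\equiv-x\pmod q$, and let $\theta_l$ and $S$ be as above. By Lemma 6, $f(x)=\Phi(j+N)-\Phi(j)$. Write $N\rho_l\equiv\frac12+\xi_l \pmod 1$ with $|\xi_l|\le3M/A$.

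The function $g(y)=\{y\}(1-\{y\})$ satisfies $g(y)=\|y\|-\|y\|^2$ and $g(y+\frac12)=\frac14-\|y\|^2$. The first sum in the definition of $\Phi$ always lies in $[0,r]$. Hence
$$\begin{aligned}\Big|2f(x)+\frac{Ar}4-AS\Big|&\le2r+A\sum_l\Big|\,\|\theta_l+\xi_l\|^2-\|\theta_l\|^2\Big|\\&\le 2r+A\sum_l\big(2|\xi_l|\,\|\theta_l\|+\xi_l^2\big)\le3r+6MS.\end{aligned}$$
Since $\lambda(-x)=\lambda(x)$, Lemma 5(b) gives $|AS-\lambda(x)|\le2S$ and $S\le\lambda(x)/(A-2)$. The claim follows because $(6M+2)/(A-2)\le1/(100M)$. ∎

## 4. The reduction

Fix an instance of Subset Sum: given positive integers $g_0,g_1,\dots,g_\nu$, is $\sum_{i=1}^\nu g_ix_i=g_0$ for some $x\in\{0,1\}^\nu$? Put
$$r=4\nu,\qquad K=10r,\qquad R=\nu K.$$

### 4.1. Creating a gap

We need a gap larger than the error in Proposition 7.

**Lemma 8.** One can compute in polynomial time an integer $v_0\ge R$ and a vector $v=(v_1,\dots,v_r)$ of odd integers with these properties.

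- For a yes-instance, some $e\in\mathbb Z^r$ has $\|e\|_1=R$ and $e\cdot v=v_0$.
- For a no-instance, no $e\in\mathbb Z^r$ has both $\|e\|_1<R+2K$ and $|e\cdot v-v_0|\le4R$.

*Proof.* In the $r$ integer variables $e=(x_i,x_i',y_i,y_i')_{i\le\nu}$, consider the equations
$$\sum_i g_ix_i=g_0,\qquad x_i+x_i'=1,\qquad y_i-(K-1)x_i=0,\qquad y_i'-(K-1)x_i'=0.$$
Write them as $He=h$, with rows numbered from 1. Every solution has
$$\sum_l e_l=R,\qquad \|e\|_1=K\sum_i(|x_i|+|1-x_i|).$$
So a yes-instance has a solution of norm $R$, while for a no-instance every solution has norm at least $R+2K$.

Let $G$ be the largest absolute value of an entry of $H$ or $h$, and let $B=10RG$. Put
$$v_l=1+\sum_iB^iH_{il}\quad(1\le l\le r),\qquad v_0=R+\sum_iB^ih_i.$$
Then $v_1,\dots,v_r$ are odd, $v_0\ge R$, and
$$e\cdot v-v_0=\Big(\sum_le_l-R\Big)+\sum_iB^i(He-h)_i.$$
This proves the first property.

For the second, suppose $\|e\|_1<R+2K\le3R$ and $|e\cdot v-v_0|\le4R$. The last sum is a multiple of $B$ of absolute value at most $8R<B$, so it is zero. Each $|(He-h)_i|$ is at most $4RG<B$. The lowest nonzero one would have to be divisible by $B$, so all vanish. Thus $He=h$, which is impossible for a no-instance. ∎

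### 4.2. Encoding $v$ in one integer

Put $M=v_0+4R\|v\|_1$.

**Lemma 9.** One can compute in polynomial time integers $A\ge1000M^2$ and $w$ such that, in the notation of Section 3, we have $q<w<2q$, $\gcd(w,q)=1$, and
$$\Big\|w\rho_l-\frac{v_l}{2M}\Big\|\le\frac3A\qquad(1\le l\le r).\tag{4}$$

*Proof.* Let $W=2M+\sum_{l=1}^rv_lQ_{r+1-l}\in\mathbb Z[X]$. The identity $Q_l(2\cos\varphi)=\sin (l\varphi)/\sin\varphi$ shows that all roots of $Q_{r+1}$ lie in $[-2,2]$, and that $|Q_l|\le l$ there. So $W\ge2M-r\|v\|_1>0$ on this interval.

The resultant $Z$ of $W$ and $Q_{r+1}$ is therefore a nonzero integer. It lies in the ideal of $\mathbb Z[X]$ that they generate. Put
$$A=1000M^2|Z|,\qquad w_0=\frac A{2M}\,W(A).$$
Since $r$ is even, $q\equiv Q_{r+1}(0)=\pm1\pmod A$, so $q$ is coprime to $A$. Any common divisor of $q$ and $W(A)$ divides $Z$, and hence $A$. Thus $\gcd(w_0,q)=1$. Let $w$ be the representative of $w_0$ modulo $q$ in $(q,2q)$.

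Put $\tau^*=v/(2M)+(0,\dots,0,1)^T$, $e=A\tau^*\in\mathbb Z^r$ and $\tau=C^{-1}e$. Then $\sum e_lq_{r+1-l}=w_0$, so $\tau_l\equiv w\rho_l\pmod1$ by Lemma 5(a). Each entry of $C(\tau-\tau^*)=A\tau^*-C\tau^*$ is a sum of at most two distinct coordinates of $\tau^*$, so it has absolute value at most 2. By (3),
$$\|\tau-\tau^*\|_\infty\le\frac2{A-2}\le\frac3A,$$
which proves (4).

The resultant is a determinant of order less than $2r$ whose entries have polynomial length. Also $q\le A^r$. So the computation takes polynomial time. ∎

Put $N=Mw$. Since the $v_l$ are odd, multiplying (4) by $M$ gives $\|N\rho_l-\frac12\|\le3M/A$. Hence Proposition 7 applies.

For $s\in\mathbb Z$, let $x$ be the solution of $wx\equiv s\pmod q$ and define
$$\Psi(s)=\frac{2Ms}q+2f(x)+\frac{Ar}4.$$
Put
$$\Theta=v_0+R+K,\qquad s_0=\Big\lceil\frac{(v_0-1)q}{2M}\Big\rceil,\qquad I=\{s_0,\dots,s_0+q-1\}.$$
Then $I\subset[0,2q]$, and $I$ consists of the integers $s$ with $v_0-1\le2Ms/q<v_0-1+2M$.

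**Proposition 10.** The instance is a yes-instance if and only if $\Psi(s)\le\Theta$ for some $s\in I$.

*Proof.* Suppose $x\equiv\sum e_lq_l$ and $s\equiv wx\pmod q$, where $\|e\|_1\le3R$. Since $3R\le M$, (4) gives
$$\frac{2Ms}q\equiv e\cdot v+\zeta\pmod{2M},\qquad|\zeta|\le\frac{6M\|e\|_1}A\le\frac1{100}.\tag{5}$$

For a yes-instance, take $e$ from Lemma 8, put $x=\sum e_lq_l$, and take the $s\in I$ with $s\equiv wx$. By (5) and the description of $I$, we have $2Ms/q=v_0+\zeta$. Since $\lambda(x)\le R$, Proposition 7 gives $\Psi(s)\le v_0+R+3r+1\le\Theta$.

Conversely, suppose $s\in I$ and $\Psi(s)\le\Theta$. Put $y=2Ms/q$, so that $y\ge v_0-1$. By Proposition 7,
$$(y-v_0)+\Big(1-\frac1{100M}\Big)\lambda(x)\le R+K+3r.$$
As $10r=K\le R$, this gives $\lambda(x)\le3R$ and $|y-v_0|\le3R$. Substituting the first bound back gives
$$\lambda(x)\le R+K+3r+2<R+2K.$$
Choose $e$ attaining $\lambda(x)$. By (5), $e\cdot v+\zeta-y$ is a multiple of $2M$. Its absolute value is at most $3R\|v\|_1+1+v_0+3R<2M$, so it is zero. Hence $|e\cdot v-v_0|\le3R+1\le4R$. By Lemma 8, we have a yes-instance. ∎

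### 4.3. The lattice and its coins

Define
$$a^+=(w,\ q,\ w(q-p)-q),\qquad a^-=(w,\ q,\ wp-q).$$

**Proposition 11.** Each of $a^+$ and $a^-$ consists of pairwise coprime positive integers. One can compute in polynomial time integers $t_\pm$ and rationals $\kappa_\pm$ such that, for all integers $0\le s\le2q$,
$$2d_{a^+}(t_++s)=\kappa_++\Psi(s),\qquad 2d_{a^-}(t_--s)=\kappa_--\Psi(s).$$

*Proof.* Let $\pi\in\{p,q-p\}$ and consider the lattice
$$L=\mathbb Z(q,-w,0)+\mathbb Z(-\pi,1,1).$$
It is orthogonal to $a=(w,q,c)$, where $c=w\pi-q>4q$. The entries of $a$ are pairwise coprime because $\gcd(w\pi,q)=1$. Subtracting a multiple of the second generator clears the last coordinate of any vector in $a^\perp\cap\mathbb Z^3$. Since $\gcd(w,q)=1$, it follows that $L=a^\perp\cap\mathbb Z^3$.

Let $z$ be an integer with $-4q\le z<0$, and write $z=wX+qY$ with $X,Y\in\mathbb Z$. The point $(X,Y,N)$ has weighted degree $cN+z$. It dominates $h(q,-w,0)+i(-\pi,1,1)$ exactly when
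$$i\le N\qquad\text{and}\qquad\frac{i-Y}w\le h\le\frac{X+i\pi}q.$$
The upper bound minus the lower bound is $(z+ic)/(wq)$. This is negative for $i\le0$ and positive for $i\ge1$. For $1\le i\le N$, the number of admissible integers $h$ is
$$\frac{z+ic}{wq}+1-\Big\{\frac{X+i\pi}q\Big\}-\Big\{\frac{Y-i}w\Big\}.$$
Because $N=Mw$, the last fractional parts sum to $M(w-1)/2$, whatever $Y$ is. By (1),
$$d_a(cN+z)=\gamma+\frac{Mz}q-\sum_{i=1}^N\psi(X+i\pi),\tag{6}$$
where
$$\gamma=\frac{cN(N+1)}{2wq}+N-\frac{M(w-1)}2-\frac{N(q-1)}{2q}.$$

Now let $0\le s\le2q$ and $wx\equiv s\pmod q$.

For $\pi=q-p$, take $z=s-w-2q$. Then $X\equiv x-1 \pmod q$, so $\psi(X+i\pi)=-\psi(ip-x)$. Equation (6) becomes the first identity, with
$$t_+=cN-w-2q,\qquad \kappa_+=2\gamma-\frac{2M(w+2q)}q-\frac{Ar}4.$$

For $\pi=p$, take $z=-q-s$. Then $X\equiv-x \pmod q$, so the sum in (6) is $f(x)$. This gives the second identity, with
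$$t_-=cN-q,\qquad \kappa_-=2\gamma-2M+\frac{Ar}4.\qquad∎$$

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* By (2), $F_k\ge T$ holds exactly when $d_a(t)<k$ for some $t\in[T,T+a_1)$. Likewise, $m_k\le T$ holds exactly when $d_a(t)\ge k$ for some $t\in[0,T]$. For fixed $n$, Barvinok's algorithm checks such a $t$. So both problems are in NP.

For hardness, put
$$T_\pm=t_\pm\pm s_0,\qquad k_+=\Big\lfloor\frac{\kappa_++\Theta}2\Big\rfloor+1,\qquad k_-=\Big\lceil\frac{\kappa_--\Theta}2\Big\rceil.$$
Proposition 7 gives $\Psi(0)\le3r<\Theta<2M-3r\le\Psi(q)$. Since $d_{a^\pm}\ge0$, Proposition 11 shows that $k_\pm\ge1$. The $T_\pm$ are also positive.

Apply (2) with the coin $q$. It shows that $F_{k_+}(a^+)\ge T_+$ exactly when $d_{a^+}(t_++s)<k_+$ for some $s\in I$. It also shows that $m_{k_-}(a^-)\le T_-$ exactly when $d_{a^-}(t_--s)\ge k_-$ for some $s\in I$.

By Proposition 11, each condition says that $\Psi(s)\le\Theta$ for some $s\in I$. By Proposition 10, this holds exactly for yes-instances. So we have polynomial-time many-one reductions for $n=3$.

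For $n>3$, append $n-3$ coins larger than $T_\pm+q$. The values of $d$ used above do not change, and (2) still holds. ∎

*Proof of Theorem 2.* Take $(a,k,T)=(a^\pm,k_\pm,T_\pm)$, and let $E$ have the columns $(q,-w,0)$ and $(-\pi,1,1)$. For a positive integer $U$, put $b=(U/w,0,0)$. Then $\Delta(b)$ is a rational triangle, and $\Delta(b)+y=\Delta(b+Ey)$.

So the translates of $\Delta(b)$ are the triangles $\Delta(b')$ with $a\cdot b'=U$. The horizontal translates are those that also have $b_3'=0$. By periodicity, horizontal shifts in $[0,1]$ give all their lattice-point counts.

Let $o=(1,1,1)$ for arbitrary translates and $o=(1,1,0)$ for horizontal ones, and put $\sigma=a\cdot o\ge q$. Every value of $a\cdot\lfloor b'\rfloor$ lies in $(U-\sigma,U]$. Every integer $t$ in that interval occurs: choose $u\in\mathbb Z^2\times\{0\}$ with $a\cdot u=t$, and take $b'=u+\frac{U-t}\sigma o$.

By (1), the lattice-point counts of the translates are exactly the numbers $d_a(t)$ with $U-\sigma<t\le U$. By (2), their minimum for $U=T+\sigma-1$ is $\min_{t\ge T}d_a(t)$, and their maximum for $U=T$ is $\max_{t\le T}d_a(t)$. Parts 1 and 2 now follow from the reductions above.

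For part 3, choose $u\in\mathbb Z^3$ with $a\cdot u=1$. By (1), $|t\Delta(u)\cap\mathbb Z^2|=d_a(t)$ for all integers $t\ge0$. ∎

## 6. Small neighbourhoods and the algorithms

The notation of Sections 3–5 is no longer in force. Fix $n$ and $p$, and write the given polytope as
$$\mathcal P=\{(u,x):\alpha_i\cdot x\le b_i(u),\ 1\le i\le m\},$$
with $\alpha_i\in\mathbb Z^n$ and $b_i$ rational affine functions. We may assume that $\mathcal P\neq\emptyset$. The *width* of a compact set along $g$ is the maximum minus the minimum of $g\cdot x$ on it. In Lemmas 12 and 13 we assume $n\ge1$.

### 6.1. Few shapes

**Lemma 12.** One can compute in polynomial time a list $\mathcal B$ of full-dimensional, origin-symmetric rational parallelepipeds with the following property. Every nonempty $P_u$ either has width at most 1 along some nonzero $\alpha_i$, or satisfies
$$x^*+B\subseteq P_u\subseteq x^*+2n^2B$$
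for some $x^*\in\mathbb R^n$ and $B\in\mathcal B$.

*Proof.* Consider only the nonzero $\alpha_i$, and suppose the widths along all of them exceed 1. Then $P_u$ is full-dimensional. Let $x^*$ be its centroid, let $s_i=b_i(u)-\alpha_i\cdot x^*$, and put
$$K=\{y:|\alpha_i\cdot y|\le s_i\ \text{for all }i\}=(P_u-x^*)\cap(x^*-P_u).$$
The classical centroid inclusion $P_u-x^*\subseteq n(x^*-P_u)$ gives $K\subseteq P_u-x^*\subseteq nK$. In particular $s_i>1/(2n)$. Since $(u,x^*)$ lies in the polytope $\mathcal P$, the $s_i$ also have a computable upper bound of polynomial bit length.

Choose $n$ of the vectors $\alpha_i/s_i$ whose determinant has maximal absolute value. By Cramer's rule, each of the others is a linear combination of these with coefficients in $[-1,1]$. For each chosen $i$, take an integral power of two $\beta_i$ with $\beta_i\le s_i<2\beta_i$. Then
$$B=\{y:|\alpha_i\cdot y|\le\beta_i/n\text{ for the chosen }i\}$$
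satisfies $B\subseteq K\subseteq2nB$.

There are polynomially many choices of $n$ independent rows and of powers $\beta_i$ in the possible range. Let $\mathcal B$ list all the resulting parallelepipeds. ∎

For $B\in\mathcal B$, let $\|\cdot\|_B$ be the norm with unit ball $B$. Map $B$ linearly to the cube $[-1,1]^n$ and apply basis reduction [10] to the image of $\mathbb Z^n$. This yields a basis $z_1,\dots,z_n$ of $\mathbb Z^n$. Put $\ell_j=1/\|z_j\|_B$ and $\Gamma=n2^{n^2}$. Cramer's rule and Hadamard's inequality give
$$|y_j|\le\Gamma\ell_j\Big\|\sum_iy_iz_i\Big\|_B\qquad(y\in\mathbb R^n).\tag{7}$$
Call $B$ *fat* if $\ell_j\ge n$ for all $j$.

### 6.2. A sampled neighbourhood theorem

**Lemma 13.** Let $B$ be fat and $0<\varepsilon\le1$. In time polynomial in the input size and $1/\varepsilon$, one can compute a positive integer $\omega$ and a set $\mathcal N\subset\mathbb Z^n$ of size $O_n(\varepsilon^{-n})$ with the following property. Every convex set $P$ with $\frac12B\subseteq P\subseteq3n^2B$ satisfies
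$$\big|\,\omega|P\cap\mathcal N|-|P\cap\mathbb Z^n|\,\big|\le\varepsilon|P\cap\mathbb Z^n|.$$

*Proof.* Put
$$\Gamma_1=7n^2\Gamma,\qquad \delta=\frac{\varepsilon}{n\Gamma_1^{n-1}(2n)^n},\qquad h_j=\lceil\delta\ell_j\rceil,\qquad \omega=h_1\cdots h_n.$$
Since $\delta\le\frac12$ and $\ell_j\ge1$, we have $h_j\le\ell_j$. Let
$$\mathcal N=\Big\{\sum_j y_jz_j:\ y_j\in h_j\mathbb Z,\ |y_j|\le3n^2\Gamma\ell_j\Big\}.$$
The interval $|y_j|\le3n^2\Gamma\ell_j$ contains at most $\Gamma_1\ell_j$ integers and at most $\Gamma_1\ell_j/h_j$ multiples of $h_j$. Hence $|\mathcal N|\le(\Gamma_1/\delta)^n$. By (7), the coordinates of every point of $P$ lie in these intervals.

Let $c_j$ be $h_1\cdots h_j$ times the number of points of $P\cap\mathbb Z^n$ with $h_i\mid y_i$ for all $i\le j$. Thus $c_0=|P\cap\mathbb Z^n|$ and $c_n=\omega|P\cap\mathcal N|$.

On a lattice line parallel to $z_j$, the values of $y_j$ at the integer points of $P$ form an interval $J$ of integers. For any such interval,
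$$\big|\,h_j|J\cap h_j\mathbb Z|-|J|\,\big|\le h_j-1<\delta\ell_j.$$
Summing over the lines with $h_i\mid y_i$ for all $i<j$ gives
$$|c_j-c_{j-1}|\le\delta\,\Gamma_1^{n-1}\ell_1\cdots\ell_n.$$
On the other hand, $\frac12B$ contains every point with $|y_j|\le\ell_j/(2n)$ for all $j$. So $c_0\ge\ell_1\cdots\ell_n/(2n)^n$. Summing over $j$ gives $|c_n-c_0|\le\varepsilon c_0$. ∎

### 6.3. Tabulating the counting function

An *entry* is a pair $(\Sigma,c)$. Here $c\ge0$ is an integer label, and $\Sigma$ is a system of weak or strict rational linear inequalities in $u$ and some auxiliary integer variables. The entry *applies* to $u$ if some choice of the auxiliary variables satisfies $\Sigma$.

An *$\varepsilon$-table* is a list of entries such that:

- at least one entry applies to each $u\in\mathbb R^p$;
- whenever $(\Sigma,c)$ applies to $u$, we have $|c-D(u)|\le\varepsilon D(u)$.

**Proposition 14.** For fixed $n$ and $p$, an $\varepsilon$-table can be computed in time polynomial in the input size and $1/\varepsilon$. The number of auxiliary variables in each entry is bounded in terms of $n$.

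*Proof.* We induct on $n$, for all $p$. For $n=0$, use the system "$b_i(u)\ge0$ for all $i$" with label 1, and each system "$b_i(u)<0$" with label 0.

Let $n\ge1$. We first explain how to impose a condition of the form "$g\cdot x\le\beta$ on $P_u$", where $g$ is given and $\beta$ is affine in the auxiliary variables. There are polynomially many $\mu\ge0$ with $\sum\mu_i\alpha_i=g$ that are supported on linearly independent rows. Each inequality $\sum\mu_ib_i(u)\le\beta$ implies the condition. If $P_u\ne\emptyset$, the condition implies one of these inequalities, by linear programming duality. So we can impose a bounded number of such conditions by making one entry for each choice of inequalities.

The table has three kinds of entries.

*Empty entries.* By Farkas' lemma, $P_u=\emptyset$ exactly when $\sum\mu_ib_i(u)<0$ for some extreme ray $\mu$ of the cone $\{\mu\ge0:\sum\mu_i\alpha_i=0\}$. These rays have support of size at most $n+1$, so there are polynomially many. Give each such inequality the label 0.

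*Thin entries.* Put $W=4n^3\Gamma+1$. Let $g$ range over the primitive integer vectors parallel to the nonzero $\alpha_i$, and over the coordinate functionals of the reduced bases for all $B\in\mathcal B$. Introduce an integer variable $h$ and impose $h\le g\cdot x\le h+W$ on $P_u$.

After a unimodular change of coordinates, $g\cdot x=x_n$. Regard $x_n$ as an extra parameter, and let $D'(u,x_n)$ be the resulting counting function in dimension $n-1$. Under the imposed condition,
$$D(u)=\sum_{i=0}^WD'(u,h+i).$$
Compute an $\varepsilon$-table for $D'$ by induction. For each choice of $W+1$ of its entries, impose the $i$-th at $(u,h+i)$, using disjoint auxiliary variables, and add their labels. The sum has relative error at most $\varepsilon$.

*Fat entries.* For each fat $B\in\mathcal B$, take $\omega$ and $\mathcal N$ from Lemma 13. Introduce variables $z\in\mathbb Z^n$ and impose
$$z+\tfrac12B\subseteq P_u\subseteq z+3n^2B.\tag{8}$$
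The first inclusion is linear in $(u,z)$, since it can be tested at the vertices of $B$. The second consists of $2n$ conditions of the form treated above.

The set $(P_u-z)\cap\mathcal N$ is determined by the signs of the $m|\mathcal N|$ affine functions
$$(u,z)\mapsto b_i(u)-\alpha_i\cdot(z+y),\qquad y\in\mathcal N.$$
In the fixed dimension $p+n$, these have polynomially many sign patterns. The patterns can be listed by adding one function at a time and using linear programming. For each pattern, impose it and use the label $\omega|(P_u-z)\cap\mathcal N|$. By Lemma 13, this label has relative error at most $\varepsilon$.

*Every $u$ is covered.* If $P_u=\emptyset$, an empty entry applies. If $P_u$ has width at most 1 along a nonzero $\alpha_i$, a thin entry applies. Otherwise take $x^*$ and $B$ from Lemma 12.

If some $\ell_j<n$, then by (7) the coordinate $y_j$ varies by at most $4n^3\Gamma=W-1$ on $P_u$, so a thin entry applies. If $B$ is fat, round the coordinates of $x^*$ in the reduced basis. This gives $z\in\mathbb Z^n$ with $\|z-x^*\|_B\le\frac12$. Then (8) holds, so a fat entry applies.

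The recursion has depth $n$, and $W$ depends only on $n$. Each level therefore increases the number of entries, their bit length and the running time polynomially. The number of auxiliary variables stays bounded in terms of $n$. ∎

*Proof of Theorem 3.* Compute an $(\varepsilon/3)$-table. For each entry, use Lenstra's algorithm to find a point of $\Omega$ to which it applies, if there is one. Strict inequalities are handled by maximising a common slack, capped at 1.

Among the points found, return one with the smallest label as $u'$ and one with the largest label as $u''$. Each count is within a factor
$$\frac{1+\varepsilon/3}{1-\varepsilon/3}\le1+\varepsilon$$
of the respective optimum. ∎

*Proof of Theorem 4.* The number $(k-1)a_1a_2$ has at least $k$ representations, so $m_k\le(k-1)a_1a_2$. If $t>m_k+F_1$, then $t-m_k$ is representable, and (2) gives $d_a(t)\ge k$. Hence $F_k\le m_k+F_1$, which is the window bound of [12]. By Schur's bound, both $m_k$ and $F_k$ are at most $T=k(\max a_i)^2$.

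Compute $E$ as in Section 2, and $v\in\mathbb Z^n$ with $a\cdot v=1$. Consider the polytope
$$\mathcal P=\{(t,y)\in\mathbb R\times\mathbb R^{n-1}:0\le t\le T,\ Ey\le tv\}.$$
By (1), $D(t)=d_a(t)$ for all integers $t\in[0,T]$.

Compute an $\varepsilon$-table with $\varepsilon=1/(3k)$. If an entry with label $c$ applies to such a $t$, then $d_a(t)<k$ exactly when $c<k-\frac12$.

Use Lenstra's algorithm to maximise the integer $t\in[0,T]$ over the entries with $c<k-\frac12$. The result is $F_k$, and if there is no such $t$ then $F_k=-1$. Minimising over the remaining entries gives $m_k$. ∎
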